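\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}

\def\proof{\noindent{\sl Proof. }}
\def\qed{\nobreak\hfill$\square$\medbreak}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\cref[1]{Corollary~\ref{cor:#1}}
\newcommand\sref[1]{Section~\ref{sec:#1}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Colouring an Orthogonality Graph:\\ A Divisibility Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Join two $\pm1$-vectors of length $n$ when they are orthogonal. Answering a
question from quantum information theory, Godsil and Newman showed that the
resulting graph has chromatic number $n$ precisely when $n$ is $1$, $2$, $4$
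or $8$. We give a short, self-contained proof that needs no computer. When $n$
is a multiple of four, each vertex outside a colour class of an $n$-colouring
is at Hamming distance two from exactly $4-8/n$ members of that class. Hence
$n$ divides $8$.
\end{abstract}

\section{Introduction and Background}

The \emph{orthogonality graph} $\Omega_n$ is the graph on $\{\pm1\}^n$ whose
edges are the orthogonal pairs. Our aim is a simple proof of the theorem of
Godsil and Newman~\cite{GN} that $\chi(\Omega_n)=n$ precisely when
$n\in\{1,2,4,8\}$.

The question comes from a game studied in~\cite{BCW,BCT}. Two players who
cannot communicate are each handed a vertex of $\Omega_n$, and each must name
one of $n$ colours. The colours have to agree when the vertices are equal and
differ when they are adjacent. Classical players can be sure of winning just
when $\chi(\Omega_n)\le n$. Players who share entanglement can be sure of
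winning whenever $n$ is a power of two~\cite{BCW,BCT}, and indeed whenever it
is a multiple of four~\cite{AHKS}. So the theorem identifies the values of $n$
for which entanglement is an advantage.

Ito~\cite{Ito} showed that $\chi(\Omega_8)=8$, and Galliard, Tapp and
Wolf~\cite{GTW} that $\chi(\Omega_{16})>16$. By a theorem of Frankl and
R\"odl~\cite{FR}, $\chi(\Omega_{4m})$ grows exponentially with $m$.

To settle every $n$, Godsil and Newman start from the Delsarte--Hoffman bound,
which gives $\alpha(\Omega_n)\le 2^n/n$ when $n$ is a multiple of four. An
$n$-colouring forces equality, so $n$ is a power of two. They then use a rank
calculation and a computer search to decide whether equality holds for $n=8$
and $n=16$, a recursive construction to reach the higher powers of two, and a
result on normal Cayley graphs to colour $\Omega_8$.

Later work offers another way to exclude the large powers of two. Ihringer and
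Tanaka~\cite{IT} determined $\alpha(\Omega_{2^k})$ by adapting a rank argument
of Frankl~\cite{Frankl}, who had treated $n=4p^k$ for odd primes $p$. Their
proof uses Lucas' theorem and the Bose--Mesner algebra of the Hamming scheme.
Combined with the Delsarte--Hoffman bound for the other values of $n$, and
with colourings of the small graphs, it gives the shortest earlier route to
the theorem that we know.

We keep the Delsarte--Hoffman bound, which both routes need, and prove it from
first principles in \sref{bound}. All the remaining work on the lower bound is
replaced by one count, in \sref{count}. This count treats every multiple of
four at once, and powers of two play no special part in it.

\section{Some Easy Cases}\label{sec:easy}

Throughout, \emph{distance} means Hamming distance. Thus two vertices are
adjacent when their distance is $n/2$.

For odd $n$ there are no edges, and $\chi(\Omega_n)=1$. For
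$n\equiv2\pmod4$ there are edges, and the ends of an edge differ in an odd
number of positions. Colouring $x$ by the product $x_1\cdots x_n$ then shows
that $\chi(\Omega_n)=2$.

In the next three sections, $n$ is a multiple of four.

\section{Large Independent Sets}\label{sec:bound}

The two results of this section are known (see~\cite[Section~3]{GN}). The
first proof below uses the three-term recurrence for Krawtchouk polynomials,
and the second is the usual proof of the Delsarte--Hoffman
bound~\cite{Delsarte}, but no knowledge of either is assumed.

Give the real functions on $\{\pm1\}^n$ the inner product
$\ip fg=2^{-n}\sum_x f(x)g(x)$. The $2^n$ monomials
\[ w_T(x)=\prod_{i\in T}x_i, \qquad T\subseteq\{1,\dots,n\}, \]
form an orthonormal basis, because $w_Tw_U=w_{T\triangle U}$ has average zero
unless $T=U$.

Let $(Af)(x)$ be the average of $f$ over the neighbours of $x$ in $\Omega_n$.
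Call a $\pm1$-vector \emph{balanced} if its entries sum to zero. The
neighbours of $x$ are the entrywise products $xb$ with $b$ balanced, and
$w_T(xb)=w_T(x)w_T(b)$. As the set of balanced vectors is invariant under
permuting positions,
\[ Aw_T=\mu_{|T|}\,w_T, \]
where $\mu_t$ is the average of $b_1\cdots b_t$ over all balanced $b$. In
particular $\mu_0=1$.

\begin{lemma}\label{lem:mu}
  For $0\le t\le n$ we have $\mu_t\ge-1/(n-1)$, with equality only for $t=2$
  and $t=n-2$.
\end{lemma}

\proof
Replacing $b$ by $-b$ shows that $\mu_t=0$ for odd $t$. Also
$b_1\cdots b_n=(-1)^{n/2}=1$, so $\mu_t=\mu_{n-t}$. It is therefore enough to
consider $\mu_0,\mu_2,\dots,\mu_{n/2}$.

Multiply the equation $b_1+\dots+b_n=0$ by $b_1\cdots b_t$ and average over
$b$. This gives
\[ t\,\mu_{t-1}+(n-t)\,\mu_{t+1}=0 \qquad (0<t<n). \]
Hence $\mu_2=-1/(n-1)$. Taking $t=1,3,\dots,n/2-1$, for which $t<n-t$, we also
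get $|\mu_0|>|\mu_2|>\dots>|\mu_{n/2}|$.\qed

\begin{corollary}\label{cor:bound}
  Let $S$ be an independent set in $\Omega_n$ with $|S|\ge2^n/n$, and let $f$
  be its characteristic function. Then $|S|=2^n/n$, and $f-1/n$ is a linear
  combination of the $w_T$ with $|T|\in\{2,n-2\}$.
\end{corollary}

\proof
Write $f=\sum_T c_Tw_T$ and $\delta=|S|/2^n$. Then
$c_\emptyset=\ip ff=\delta$, and $\ip f{Af}=0$ since $S$ is independent. So
\[ \delta=\ip ff+(n-1)\ip f{Af}
   =n\delta^2+\sum_{T\ne\emptyset}\bigl(1+(n-1)\mu_{|T|}\bigr)c_T^2. \]
By hypothesis $n\delta^2\ge\delta>0$, and by \lref{mu} no term of the sum is
negative. Thus $\delta=1/n$ and every term of the sum is zero. By \lref{mu}
again, $c_T=0$ unless $|T|\in\{0,2,n-2\}$.\qed

\section{Counting at Distance Two}\label{sec:count}

We now set aside the edges of $\Omega_n$ and look at pairs of vertices at
distance two.

\begin{lemma}\label{lem:count}
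  If $\Omega_n$ has an independent set $S$ with $|S|\ge2^n/n$, then $n$
  divides~$8$.
\end{lemma}

\proof
For a function $g$ on the vertices, put
\[ (Lg)(x)=\sum_y\bigl(g(x)-g(y)\bigr), \]
where $y$ runs over the vertices at distance two from $x$. Negating two
entries of $x$ changes the sign of $w_T(x)$ just when exactly one of the two
positions is in $T$. There are $|T|(n-|T|)$ such pairs of positions, so
\[ Lw_T=2|T|(n-|T|)\,w_T. \]
The multiplier is $0$ for $|T|=0$, and it is $4(n-2)$ both for $|T|=2$ and for
$|T|=n-2$. By \cref{bound}, the characteristic function $f$ of $S$ therefore
satisfies
\begin{equation}\label{eq:L}
  Lf=4(n-2)\Bigl(f-\frac1n\Bigr)=4(n-2)f-4+\frac8n.
\end{equation}
Both $f$ and $Lf$ take integer values, so $8/n$ is an integer.\qed

At a vertex $x$ outside $S$, equation~\eqref{eq:L} says that exactly $4-8/n$
members of $S$ are at distance two from $x$. For $n=16$ there would have to be
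three and a half of them.

\section{Colouring $\Omega_4$ and $\Omega_8$}\label{sec:colour}

Two colourings are still required. Their existence is known, and so is the use
of codes to colour distance graphs on the cube (see, for example,
Ziegler~\cite{Ziegler}). We give the details for completeness.

\begin{lemma}\label{lem:colour}
  We have $\chi(\Omega_4)\le4$ and $\chi(\Omega_8)\le8$.
\end{lemma}

\proof
Write $x'$ for the vertex $x$ with its last entry deleted. If $x$ and $y$ are
adjacent, then the distance between $x'$ and $y'$ is $n/2-1$ or $n/2$.

For $n=4$, give $x$ the colour $\{x',-x'\}$. This uses four colours. If $x$
and $y$ get the same colour, then the distance between $x'$ and $y'$ is $0$ or
$3$, so $x$ and $y$ are not adjacent.

For $n=8$ we use the Hamming code. Label the seven remaining positions with
the non-zero elements of $\mathbb{Z}_2^3$. For $u\in\{\pm1\}^7$, let $s(u)$ be
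the sum of the labels of the positions where $u$ is $-1$. Then $s$ is a
homomorphism onto $\mathbb{Z}_2^3$, so its kernel $C$ has $16$ elements. The
seven labels sum to zero, so $C$ consists of eight pairs $\{c,-c\}$. Every $u$
is within distance one of an element of $C$: if $s(u)\ne0$, negate the entry
labelled $s(u)$.

Give $x$ the colour $\{c,-c\}$, where $c\in C$ is within distance one of $x'$.
This uses eight colours. If $x$ and $y$ get the same colour, then the distance
between $x'$ and $y'$ is at most $2$ or at least $5$, so $x$ and $y$ are not
adjacent.\qed

\section{Main Result}

We can now assemble the theorem of Godsil and Newman.

\begin{theorem}\label{thm:main}
  The positive integers $n$ for which $\chi(\Omega_n)=n$ are $1$, $2$, $4$ and
  $8$. If $n$ is a multiple of four and $n>8$, then $\alpha(\Omega_n)<2^n/n$
  and $\chi(\Omega_n)>n$.
\end{theorem}

\proof
If $n$ is not a multiple of four, then by \sref{easy} we have
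$\chi(\Omega_n)=n$ just when $n$ is $1$ or $2$. So let $n$ be a multiple of
four. Since colour classes are independent,
$\chi(\Omega_n)\ge2^n/\alpha(\Omega_n)$.

If $n>8$, then \lref{count} gives $\alpha(\Omega_n)<2^n/n$, and so
$\chi(\Omega_n)>n$. If $n$ is $4$ or $8$, then \cref{bound} gives
$\alpha(\Omega_n)\le2^n/n$, so $\chi(\Omega_n)\ge n$, and \lref{colour} gives
equality.\qed

\section{Further Remarks}

The principle behind \lref{count} is a standard one.
Equation~\eqref{eq:L} says that $S$ and its complement form an equitable
partition of the distance-two graph of the cube, and the parameters of an
equitable partition must be integers. The two components of that graph are
halved cubes. Their equitable $2$-partitions were studied by Krotov, Mogilnykh
and Vasil'eva~\cite{KMV}, who list integrality among the necessary conditions,
and whose tables include the parameters that arise here for $n=8$. Our
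contribution is the observation that this condition, applied to the
distance-two graph, decides the colouring problem. Applied to $\Omega_n$
itself it gives no obstruction, since a vertex outside $S$ would have
$\frac1{n-1}\binom n{n/2}$ neighbours in $S$, and this is twice a Catalan
number.

The closest recent work is that of Mogilnykh and Valyuzhenich~\cite{MV}, who
classify the Boolean functions of degree two on the halved cube for $n\ge9$.
They extend these functions to the whole cube and appeal to the classification
there. They do not consider $\Omega_n$, but by \cref{bound} their result could
be used in place of \lref{count}, at the cost of a longer proof.

Finally, the count shows only that the bound $2^n/n$ is not attained. It does
not say how far below the bound $\alpha(\Omega_n)$ lies. For that harder
question see~\cite{Frankl,FR,IT}, and see~\cite{JY} for recent work on codes
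with a forbidden distance.

\end{document}
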